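\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cl}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The Spectral Radius of Non-Hermitian Random Toeplitz Matrices with Application to Linear Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the first-order behavior of the spectral radius of an $n\times n$ non-Hermitian Toeplitz matrix whose diagonals carry independent and identically distributed centered variables of unit variance. Divided by $\sqrt{n\log n}$, it converges in probability to the sine kernel constant $K=0.8288\ldots$, and eigenvalues accumulate at every point of the circle of radius $K$. No density and no higher moment are needed. The spectral radius is thus asymptotically equal to the spectral norm. When the entries have a Gaussian component, we show further that the rescaled spectrum converges to the full disc of radius $K$. As an application, we obtain the stability threshold of a linear system with random Toeplitz couplings.
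\end{abstract}

\section{Introduction}

Let $(a_k)_{k\in\Z}$ be independent and identically distributed (i.i.d.) real or complex random variables with zero mean and unit variance, and let
\[
T_n\triangleq[a_{l-l'}]_{0\le l,l'\le n-1}=
\begin{bmatrix}
a_0&a_{-1}&\ldots&a_{1-n}\\
a_1&\ddots&\ddots&\vdots\\
\vdots&\ddots&\ddots&a_{-1}\\
a_{n-1}&\ldots&a_1&a_0
\end{bmatrix}.
\]
A basic question about a random matrix is the size of its spectral radius, which decides the stability of the associated linear dynamics. For a matrix with $n^2$ i.i.d.\ entries, the spectral radius is asymptotic to $\sqrt n$. This goes back to \cite{Geman,BaiYin}, and was proved under a second moment assumption alone in \cite{BCG}. With four moments, it is asymptotically half of the spectral norm.

For \emph{symmetric} random Toeplitz matrices, the question was raised by Bryc, Dembo and Jiang \cite[Remark 1.3]{BDJ}. Meckes \cite{Meckes} found the order $\sqrt{n\log n}$, and Adamczak \cite{Adamczak} proved concentration under a finite variance. Sen and Vir\'ag \cite{SV} then showed, assuming a moment of order larger than two, that the top eigenvalue is asymptotic to $K\sqrt{2n\log n}$, where
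\begin{equation}\label{K}
K\triangleq\sup\Bigl\{\Bigl(\int_\R|\hat f|^4\Bigr)^{1/2}:\ f\in L^2[0,1],\ \int_0^1|f|^2=1\Bigr\}=0.8288\ldots
\end{equation}
is the squared $2\to4$ norm of the sine kernel. Onatski \cite{Onatski} extended their analysis to the spectral norm of non-symmetric, possibly rectangular, Toeplitz matrices.

For $T_n$, these works bound the spectral radius from above only. We are not aware of an earlier result giving even its order of magnitude, and the norm is no guide to it. Indeed, the lower triangular part of $T_n$ also has norm of order $\sqrt{n\log n}$, while its only eigenvalue is $a_0$. Moreover, the approximation steps used for norms discard matrices of small norm, and such matrices may move the eigenvalues of a non-normal matrix by a macroscopic amount.

This article settles the question at first order. We prove that the spectral radius of $T_n$ is asymptotic to $K\sqrt{n\log n}$ for every entry law with zero mean and unit variance, random signs included. If the law has a Gaussian component, we also prove that the spectrum fills the disc of this radius.

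Several tools are borrowed. Dominating a random Toeplitz matrix by its symbol, and controlling the symbol on a grid by exponential inequalities, is a standard device, see \emph{e.g.} \cite{VCH}. The circulant embedding, the grouping of the large values of the symbol into distant blocks, and the use of Lindeberg's method to produce such values follow \cite{SV}. The additional ingredient is an off-diagonal resolvent bound in the frequency domain (Lemma~\ref{decay}). It shows that distant blocks interact at a \emph{polynomially} small level even when nothing is discarded, so that eigenvalues can be counted by the argument principle.

Section~\ref{sec-radius} treats the spectral radius, Section~\ref{sec-disc} the whole spectrum, and Section~\ref{sec-appli} the application. Two auxiliary lemmas are proved in the appendix.

{\it Notations:} For a matrix $B$, we write $B^{\sf H}$ for its adjoint, $\spec B$ for its spectrum, $\rho(B)$ for its spectral radius, $\|B\|_F$ for its Frobenius norm, and $s_1(B)\ge s_2(B)\ge\cdots$ for its singular values, completed by zeros. The $\ell^p$ norm and the induced operator norm are denoted by $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$. On $\Z_N=\Z/N\Z$, $|j-k|$ is the cyclic distance. For $x\in\C^N$ and $F\subset\Z_N$, the vector $x_F$ agrees with $x$ on $F$ and vanishes elsewhere. We set $\hat f(\xi)=\int f(y)e^{-2\pi\imath\xi y}dy$. An event holds with high probability (w.h.p.) if its probability tends to one. The letter $C$ denotes constants which may depend on the fixed parameters but not on $n$.

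\section{The spectral radius}\label{sec-radius}

\subsection{Model, assumptions, and results}

\begin{assumption}\label{ass-iid}
The $a_k$ are i.i.d.\ complex random variables, possibly real valued, with $\E a_0=0$ and $\E|a_0|^2=1$.
\end{assumption}

\begin{theorem}\label{th-radius}
Let Assumption~\ref{ass-iid} hold, and set $\widetilde T_n\triangleq T_n/\sqrt{n\log n}$. Then, in probability,
\[
\rho(\widetilde T_n)\to K,\qquad \|\widetilde T_n\|\to K,\qquad
\max_{|\zeta|=K}\dist(\zeta,\spec\widetilde T_n)\to0 .
\]
\end{theorem}

The limit of the norm is the one found in \cite{SV,Onatski}. The two statements on eigenvalues are the new ones.

We work in the frequency domain. Let $N=2n$ and $\omega=e^{2\pi\imath/N}$. For $j\in\Z_N$ and $x\in\C^N$, define
\[
u_j\triangleq\frac1{\sqrt N}[1,\omega^j,\ldots,\omega^{(n-1)j}]^{\sf T},\qquad
A(x)\triangleq\sum_{j\in\Z_N}x_ju_ju_j^{\sf H},\qquad
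d_j\triangleq\frac1{\sqrt{N\log N}}\sum_{k=-n}^{n-1}a_k\omega^{-jk}.
\]
Each $A(x)$ is Toeplitz, and Fourier inversion gives $A(d)=T_n/\sqrt{N\log N}$. It is therefore enough to prove the theorem with $A(d)$ in place of $\widetilde T_n$ and $\kappa\triangleq K/\sqrt2$ in place of $K$. Taking $f=1$ in \eqref{K} gives $K^2\ge2/3$, and $|\hat f|\le1$ gives $K\le1$. Hence $1/\sqrt3\le\kappa<1$.

\subsection{Some deterministic facts}

The matrix $U=[u_0,\ldots,u_{N-1}]$ satisfies $UU^{\sf H}=I_n$, so $\Pi\triangleq U^{\sf H}U$ is an orthogonal projection. Its diagonal entries equal $1/2$, and for $j\ne k$,
\begin{equation}\label{Pi}
\Pi_{jk}=\frac{1-(-1)^{k-j}}{N(1-\omega^{k-j})},\qquad|\Pi_{jk}|\le\frac1{2|j-k|}.
\end{equation}
For integers $0<|h|<N$, we have $\frac1{N(1-\omega^h)}=\frac\imath{2\pi}\bigl(\frac1h+\frac1{h-N}+\frac1{h+N}\bigr)+O(1/N)$. By M.~Riesz's theorem, the matrix $[1/(j-k)]_{j\ne k}$ is bounded on $\ell^p(\Z)$ for $1<p<\infty$. Consequently,
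\begin{equation}\label{riesz}
\|\Pi\|_p\le C_p\qquad(1<p<\infty)
\end{equation}
with $C_p$ independent of $n$. Finally, set $\kappa_n^2\triangleq\max_{\|v\|=1}\sum_j|u_j^{\sf H}v|^4$.

\begin{lemma}\label{norms}
For $x\in\C^N$,
\[
\|A(x)\|\le\|x\|_\infty,\qquad\|A(x)\|\le\kappa_n\|x\|,\qquad\|A(x)\|_F^2\le\|x\|^2/2,\qquad s_2(A(x))\le\|x\|/2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from $A(x)=U\diag(x)U^{\sf H}$. For the second, apply the Cauchy--Schwarz inequality twice to $w^{\sf H}A(x)v=\sum_jx_j(w^{\sf H}u_j)(u_j^{\sf H}v)$. The entries of $A(x)$ are among the $N$ numbers $N^{-1}\sum_jx_j\omega^{jk}$, each occurring at most $n$ times, so Parseval's identity gives the third bound. The last follows from $2s_2^2\le\|A(x)\|_F^2$.
\end{proof}

The next lemma is a form of the identification of the constant in \cite{SV}. A short proof is given in Appendix~\ref{app-kappa}.

\begin{lemma}\label{kappa}
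We have $\kappa_n\to\kappa$. For every $\eps>0$, there are $\ell\in\mathbb N$ and, for all large $n$, a unit vector $v\in\C^n$ such that
\[
\sum_{|h|\le\ell}|u_h^{\sf H}v|^2\ge1-\eps,\qquad\Bigl(\sum_{|h|\le\ell}|u_h^{\sf H}v|^4\Bigr)^{1/2}\ge\kappa-\eps .
\]
\end{lemma}

We fix once and for all the constants
\[
\beta=\tfrac1{50},\qquad\tau=\kappa\sqrt{1-\beta}>0.57,\qquad\tau_1=\tfrac12(\kappa+\tau),\qquad\tau_2=\tfrac14(3\kappa+\tau).
\]
For a matrix with only one large singular value, a large approximate eigenvalue is close to a true eigenvalue, whatever the dimension.

\begin{lemma}\label{rankone}
There are absolute constants $\eps_0,C_0>0$ with the following property. Let $B$ be a square matrix with $s_1(B)\le\kappa+\eps_0$ and $s_2(B)\le\tau+\eps_0$, and let $\lambda$ be an eigenvalue of $B$ of maximal modulus. Then
\[
\|(z-B)^{-1}\|\le\frac{C_0}{|z-\lambda|}\qquad(\tau_2\le|z|\le2,\ z\ne\lambda).
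\]
\end{lemma}

\begin{proof}
Choose $\eps_0$ with $(\kappa+\eps_0)(\tau+\eps_0)<\tau_1^2$. In particular, $\tau+\eps_0<\tau_1$. By Weyl's inequality, the product of the moduli of any two eigenvalues is at most $s_1s_2$. So $B$ has at most one eigenvalue, with multiplicity, in $\mathcal D=\{|z|>\tau_1\}\cup\{\infty\}$.

Write $B=B_0+vw^{\sf H}$ with $\|B_0\|=s_2(B)$ and $\|v\|\|w\|=s_1(B)$. The function
\[
\phi(z)=1-w^{\sf H}(z-B_0)^{-1}v=\frac{\det(z-B)}{\det(z-B_0)}
\]
is holomorphic near $\overline{\mathcal D}$, is bounded on $\overline{\mathcal D}$ by an absolute constant $M$, and equals $1$ at infinity. Let $b(z)=\tau_1(z-\lambda)/(\bar\lambda z-\tau_1^2)$ if $\lambda\in\mathcal D$, and $b=1$ otherwise. Then $|b|=1$ on $\partial\mathcal D$ and $\phi/b$ has no zero in $\mathcal D$. Hence $\log(M|b/\phi|)$ is harmonic and nonnegative in $\mathcal D$, with value at most $\log M$ at infinity. Harnack's inequality gives $|\phi(z)|\ge c|b(z)|\ge c'|z-\lambda|$ for $\tau_2\le|z|\le2$, with absolute constants $c,c'>0$. The result follows from
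\[
(z-B)^{-1}=(z-B_0)^{-1}+\phi(z)^{-1}(z-B_0)^{-1}vw^{\sf H}(z-B_0)^{-1}.\qedhere
\]
\end{proof}

\subsection{The peaks of the symbol}

Let $a_k'$ be the centered version of $a_k\mathbf 1_{|a_k|\le\log N}$, and let $d'$ be built from the $a'_k$ as $d$ is from the $a_k$. By symmetrization and the maximal inequality for Rademacher sums,
\[
\E\|d-d'\|_\infty\le CN^{-1/2}\,\E\Bigl(\sum_{k=-n}^{n-1}|a_k-a_k'|^2\Bigr)^{1/2}\le C\bigl(\E|a_0-a_0'|^2\bigr)^{1/2}\to0 .
\]
Thus $\|d-d'\|_\infty$ is bounded by a deterministic $o(1)$ on an event $\Omega_n$ of high probability. Call a set $F\subset\Z_N$ \emph{regular} if $F\cap(-F)=\emptyset$.

\begin{lemma}\label{tail}
Fix $m\in\mathbb N$ and $y>0$. Uniformly over the sets $F$ with at most $m$ points,
\[
\PP\bigl[\Omega_n,\ \|d_F\|^2\ge y\bigr]\le
\begin{cases}N^{-y+o(1)}&\text{if $F$ is regular,}\\ N^{-y/2+o(1)}&\text{in all cases.}\end{cases}
\]
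\end{lemma}

\begin{proof}
For a unit vector $c\in\C^F$, put $w_k=N^{-1/2}\sum_{j\in F}\bar c_j\omega^{-jk}$ and
\[
Y=\sqrt{\log N}\,\Re\sum_{j\in F}\bar c_jd'_j=\sum_k\Re(a_k'w_k).
\]
We have $\sum_k|w_k|^2=1$, so $\E Y^2\le1$. If $F$ is regular, then $\sum_kw_k^2=0$, so $\E Y^2\le1/2$. The summands are bounded by $2\sqrt{m/N}\log N$. For fixed $t>0$, Bernstein's inequality bounds $\PP[Y\ge t\sqrt{\log N}]$ by $N^{-t^2+o(1)}$ in the regular case and by $N^{-t^2/2+o(1)}$ in general. Now take a union bound over a fixed, arbitrarily fine net of the unit sphere of $\C^F$.
\end{proof}

\begin{lemma}\label{local}
Fix $m\in\mathbb N$ and $0<\eta\le\beta$, and let $\gamma=\eta/(8m)$. Call $F$ \emph{local} if it has at most $m$ points and diameter at most $N^{2\gamma}$. Call it \emph{heavy} if, in addition, $\|d_F\|^2>1-\beta$. Then, w.h.p.,
\begin{itemize}
\item[(i)] every local set satisfies $\|d_F\|^2\le1+\eta$;
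\item[(ii)] there are at most $N^{2\beta}$ heavy sets;
\item[(iii)] any two disjoint heavy sets are at distance greater than $N^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
We combine Lemma~\ref{tail} with union bounds. A local set which is not regular contains some $j$ with $|2j|\le N^{2\gamma}$. There are $O(N^{2\gamma m})=O(N^{\eta/4})$ such sets, so w.h.p.\ they all satisfy $\|d_F\|^2\le\eta$ and none is heavy. There are $O(N^{1+\eta/4})$ regular local sets, which gives (i). The expected number of those which are heavy, on $\Omega_n$, is at most $N^{\beta+\eta/4+o(1)}$. Markov's inequality gives (ii).

For (iii), consider disjoint regular local sets $F,F'$ at distance at most $N^{1/4}$. If both are heavy, then $\|d_{F\cup F'}\|^2>2-2\beta$. There are $O(N^{5/4+\eta/2})$ pairs with regular union, and each contributes at most $N^{-2+2\beta+o(1)}$. If the union is not regular, some $j\in F$ has $-j\in F'$, so $|2j|=O(N^{1/4})$. There are $O(N^{1/4+\eta/2})$ such pairs, and each contributes at most $N^{-1+\beta+o(1)}$. Both totals tend to zero.
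\end{proof}

Conversely, every profile of unit norm occurs somewhere. This is proved in Appendix~\ref{app-profile}.

\begin{lemma}\label{profile}
Fix $\ell\in\mathbb N$, and let $(c_h)_{|h|\le\ell}$ be a deterministic unit vector, possibly depending on $n$. Then $\min_j\sum_{|h|\le\ell}|d_{j+h}-c_h|^2\to0$ in probability.
\end{lemma}

Given $0<\eps\le\beta$, apply Lemma~\ref{local} with $m=\lceil2/\eps^2\rceil$ and $\eta=\eps$, and work on its event. Let $S=\{j:|d_j|>\eps\}$. Link two points of $S$ when their distance is at most $N^\gamma$, and call the connected components \emph{$\eps$-clusters}. A connected subset with $m$ points would be local and would violate (i). Therefore
\begin{equation}\label{clusters}
\text{every $\eps$-cluster $\cl$ is local},\qquad\|d_\cl\|^2\le1+\eps,\qquad\|d\|_\infty\le2 .
\end{equation}
An arc of length $N^\gamma$ contains fewer than $m$ points of $S$. Let $\Pi_S$ be the principal submatrix of $\Pi$ on $S$, and $\Pi^\circ$ its block diagonal part with respect to the clusters. Bounding row and column sums by \eqref{Pi}, we obtain
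\begin{equation}\label{offdiag}
\|\Pi_S-\Pi^\circ\|_p\le CN^{-\gamma}\log N=o(1)\qquad(1\le p\le\infty).
\end{equation}
We write $x\prec d$ when $|x_j|\le|d_j|$ for all $j$.

\begin{lemma}\label{blocks}
On the above event, uniformly in $x\prec d$ and $i\ge1$,
\[
\Bigl|s_i(A(x))-s_i\Bigl(\bigoplus_\cl A(x_\cl)\Bigr)\Bigr|\le\eps+o(1),
\]
where the direct sum runs over the $\eps$-clusters.
\end{lemma}

\begin{proof}
By Lemma~\ref{norms}, $\|A(x)-A(x_S)\|\le\eps$. Let $X=\diag(x_j)_{j\in S}$. By polar decomposition of $[u_j]_{j\in S}$, the matrix $A(x_S)$ has the singular values of $\Pi_S^{1/2}X\Pi_S^{1/2}$. Likewise, the direct sum has those of $(\Pi^\circ)^{1/2}X(\Pi^\circ)^{1/2}$. It remains to use \eqref{offdiag} and the inequality $\|\Pi_S^{1/2}-(\Pi^\circ)^{1/2}\|\le\|\Pi_S-\Pi^\circ\|^{1/2}$ for nonnegative definite matrices.
\end{proof}

\subsection{Off-diagonal decay of the resolvent}

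Define $G(x,z)\triangleq U^{\sf H}(z-A(x))^{-1}U$, with entries $G_{jk}=u_j^{\sf H}(z-A(x))^{-1}u_k$.

\begin{lemma}\label{decay}
Fix $2\le p<\infty$ and $0<t<t'\le2$. There is a constant $C$ such that, w.h.p., for all $x\prec d$ with $\|A(x)\|\le t$ and all $z$ with $t'\le|z|\le2$,
\[
|G_{jk}(x,z)|\le\frac{CN^{2/p}}{|j-k|}\qquad(j\ne k).
\]
\end{lemma}

\begin{proof}
Let $X=\diag(x)$. We first bound $(z-\Pi X)^{-1}$ on $\ell^p$. Put $t_1=(t+t')/2$. Choose an integer $q\ge2$, and then $0<\eps<\min(\beta,t_1-t)$, such that
\[
4C_pt_1^{q-2}\le(t')^q/4,\qquad q(2C_p)^q\eps\le(t')^q/8 .
\]
We use the $\eps$-clusters for this value of $\eps$, which plays no role outside this proof. With $X_S=\diag(x_S)$, telescoping and \eqref{riesz} give
\[
\|(\Pi X)^q-(\Pi X_S)^q\|_p\le q(2C_p)^q\eps .
\]
By \eqref{offdiag}, the matrix $X_S(\Pi X_S)^{q-1}$ is within $o(1)$, in $\ell^p$ operator norm, of a block diagonal matrix. Its block on the cluster $\cl$ is
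\[
X_\cl U_\cl^{\sf H}A(x_\cl)^{q-2}U_\cl X_\cl,\qquad\text{where } X_\cl=\diag(x_j)_{j\in\cl},\quad U_\cl=[u_j]_{j\in\cl}.
\]
Lemma~\ref{blocks} gives $\|A(x_\cl)\|\le t_1$ for large $n$. By \eqref{clusters}, $X_\cl$ maps $\ell^\infty$ to $\ell^2$ with norm at most $2$. The block therefore has norm at most $4t_1^{q-2}$ from $\ell^\infty$ to $\ell^2$, and hence also on $\ell^p$. The point is that this bound does not depend on the size of the cluster.

Collecting these estimates, $\|(\Pi X)^q\|_p\le(t')^q/2$ for large $n$. Thus
\begin{equation}\label{lp}
\|(z-\Pi X)^{-1}\|_p=\Bigl\|\sum_{i=0}^{q-1}z^{q-1-i}(\Pi X)^i\bigl(z^q-(\Pi X)^q\bigr)^{-1}\Bigr\|_p\le C .
\end{equation}
Since $A(\bar x)=A(x)^{\sf H}$, the same bound holds for $(\bar z-\Pi\bar X)^{-1}$, which is the adjoint of $(z-X\Pi)^{-1}$.

We now use the displacement structure of Toeplitz matrices. Let $Z=\diag(\omega^j)_{j\in\Z_N}$ and $f_l=N^{-1/2}(\omega^{-jl})_{j\in\Z_N}$. Then $\Pi=\sum_{l=0}^{n-1}f_lf_l^{\sf H}$ and $Zf_l=f_{l-1}$, so
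\[
Z\Pi Z^{\sf H}-\Pi=f_{-1}f_{-1}^{\sf H}-f_{n-1}f_{n-1}^{\sf H}.
\]
We have $G=(z-\Pi X)^{-1}\Pi=\Pi(z-X\Pi)^{-1}$, and $Z$ commutes with $X$. It follows that
\[
ZGZ^{\sf H}-G=z\,Z(z-\Pi X)^{-1}Z^{\sf H}\,\bigl(f_{-1}f_{-1}^{\sf H}-f_{n-1}f_{n-1}^{\sf H}\bigr)\,(z-X\Pi)^{-1}.
\]
As $\|f_l\|_p=N^{1/p-1/2}$, every entry on the right is $O(N^{2/p-1})$ by \eqref{lp}. The $(j,k)$ entry on the left is $(\omega^{j-k}-1)G_{jk}$, and $|\omega^{j-k}-1|\ge4|j-k|/N$.
\end{proof}

\subsection{Eigenvalues at the edge: proof of Theorem~\ref{th-radius}}

Fix $\zeta=\kappa e^{\imath\theta}$ and $0<r<\kappa-\tau_2$. Take any $0<\eps\le\beta$ small enough that
\[
2\eps\le\eps_0,\qquad\kappa-3\eps>\tau,\qquad4C_0\sqrt\eps<r/2 .
\]
We show that, w.h.p., $\|A(d)\|\le\kappa+2\eps$ and $A(d)$ has an eigenvalue within distance $r$ of $\zeta$. Applied to a finite net of the circle, this proves the theorem. Throughout, we work on the intersection of the finitely many high probability events used.

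\emph{Step 1: isolating the heavy clusters.} Let $H$ be the union of the heavy $\eps$-clusters. Put
\[
A_0=A(d-d_H),\qquad A_\cl=A_0+A(d_\cl)\quad\text{for each heavy cluster }\cl .
\]
By Lemmas~\ref{norms} and \ref{kappa} and by \eqref{clusters}, every cluster satisfies $s_1(A(d_\cl))\le\kappa+\eps/2+o(1)$ and $s_2(A(d_\cl))\le\frac12\sqrt{1+\eps}<\tau$. A cluster which is not heavy satisfies $s_1(A(d_\cl))\le\tau+o(1)$. Lemma~\ref{blocks} then yields
\begin{equation}\label{sv}
\|A(d)\|\le\kappa+2\eps,\qquad\|A_0\|\le\tau+2\eps<\tau_1,\qquad s_1(A_\cl)\le\kappa+2\eps,\qquad s_2(A_\cl)\le\tau+2\eps .
\end{equation}
So Lemma~\ref{rankone} applies to each $A_\cl$. Let $\lambda_\cl$ be an eigenvalue of $A_\cl$ of maximal modulus.

\emph{Step 2: some $\lambda_\cl$ is close to $\zeta$.} Take $\ell$ and $v$ from Lemma~\ref{kappa}, and set $\pi_h=|u_h^{\sf H}v|^2$, so that $\sum_{h\in\Z_N}\pi_h=1$. Apply Lemma~\ref{profile} to the normalization of $(e^{\imath\theta}\pi_h)_{|h|\le\ell}$. It provides $j_0$ with
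\[
\Re\Bigl(e^{-\imath\theta}\sum_{|h|\le\ell}\pi_hd_{j_0+h}\Bigr)\ge\kappa-2\eps .
\]
The indices $j_0+h$ outside $S$ contribute at most $\eps$ to this sum. The others lie in a single cluster $\cl$. By Cauchy--Schwarz, $\kappa_n\|d_\cl\|\ge\kappa-3\eps>\tau$, so $\cl$ is heavy for large $n$. The symbol $d-d_H+d_\cl$ of $A_\cl$ agrees with $d$ on the window $j_0+[-\ell,\ell]$, and is bounded by $2$ elsewhere.

The unit vector $v'=(\omega^{j_0l}v_l)_l$ satisfies $|u_{j_0+h}^{\sf H}v'|^2=\pi_h$. Hence $\Re(e^{-\imath\theta}v'^{\sf H}A_\cl v')\ge\kappa-4\eps$, and by \eqref{sv},
\[
\|(\zeta-A_\cl)v'\|^2\le\kappa^2+(\kappa+2\eps)^2-2\kappa(\kappa-4\eps)\le16\eps .
\]
Lemma~\ref{rankone} now gives $|\zeta-\lambda_\cl|\le4C_0\sqrt\eps<r/2$.

\emph{Step 3: restoring all the heavy clusters.} For $F\subset H$, let $D_F=\diag(d_j)_{j\in F}$, $U_F=[u_j]_{j\in F}$, and
\[
M_F(z)=I-D_FU_F^{\sf H}(z-A_0)^{-1}U_F .
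\]
These matrices are holomorphic in $|z|>\tau_1$. Sylvester's determinant identity and the resolvent identity give
\begin{equation}\label{dets}
\det M_H(z)=\frac{\det(z-A(d))}{\det(z-A_0)},\qquad\det M_\cl(z)=\frac{\det(z-A_\cl)}{\det(z-A_0)},\qquad
M_\cl(z)^{-1}=I+D_\cl U_\cl^{\sf H}(z-A_\cl)^{-1}U_\cl .
\end{equation}
Write $M_H=M^\circ+E$, where $M^\circ=\bigoplus_\cl M_\cl$ is the block diagonal part.

There are at most $N^{2\beta}$ heavy clusters. We can therefore choose a circle $\Gamma$ centered at $\zeta$, with radius in $[r/2,r]$, at distance at least $rN^{-2\beta}/8$ from every $\lambda_\cl$. On $\Gamma$, Lemma~\ref{rankone} and \eqref{dets} give $\|(M^\circ)^{-1}\|\le CN^{2\beta}$.

Next apply Lemma~\ref{decay} to $x=d-d_H$, with $p=20$, $t=\tau_1$ and $t'=\tau_2$. Distinct heavy clusters are at distance greater than $N^{1/4}$, so the entries of $E$ are $O(N^{1/10-1/4})$ on $\Gamma$. The dimension of $E$ is at most $mN^{2\beta}$. Thus
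\[
\sup_{z\in\Gamma}\|(M^\circ)^{-1}E\|\le CN^{4\beta-3/20}=CN^{-7/100}\to0 .
\]
For large $n$, it follows that $\det(M^\circ+yE)$ has no zero on $\Gamma$ for any $y\in[0,1]$. By the argument principle, $\det M_H$ and $\det M^\circ$ have the same number of zeros inside $\Gamma$. This number is positive by Step 2 and \eqref{dets}. Hence $A(d)$ has an eigenvalue inside $\Gamma$, which proves Theorem~\ref{th-radius}.

\section{The whole spectrum for entries with a Gaussian component}\label{sec-disc}

\subsection{Model, assumptions, and results}

Deep inside the disc, there are too many relevant clusters for the counting argument of Step 3. We replace it by an averaging argument, which needs some smoothness of the law.

\begin{assumption}\label{ass-gauss}
We have $a_k=\xi_k+wg_k$, where $w\in\C\setminus\{0\}$ is fixed, the $\xi_k$ are i.i.d., and the $g_k$ are i.i.d.\ real standard Gaussian variables independent of the $\xi_k$.
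\end{assumption}

\begin{theorem}\label{th-disc}
Let Assumptions~\ref{ass-iid} and \ref{ass-gauss} hold. Then the Hausdorff distance between $\spec\widetilde T_n$ and the disc $\{z\in\C:|z|\le K\}$ tends to zero in probability.
\end{theorem}

\begin{remark}
Assumption~\ref{ass-gauss} covers real and complex Gaussian entries, as well as any law of finite variance after an arbitrarily small Gaussian smoothing. We do not prove Theorem~\ref{th-disc} without it. For random signs, Theorem~\ref{th-radius} confines the spectrum to the disc asymptotically and fills its boundary only.
\end{remark}

\subsection{Eigenvalues inside the disc: proof of Theorem~\ref{th-disc}}

Let $\sigma=1/\log N$, and write $g_k=\sqrt{1-\sigma^2}\,g'_k+\sigma g''_k$ with independent standard Gaussian variables. Then
\[
d=\tilde d+e,\qquad e=\mu\mathcal Fg'',\qquad\mu=w(\log N)^{-3/2},
\]
where $\mathcal F=N^{-1/2}[\omega^{-jk}]$ is unitary, $\tilde d$ is independent of $e$, and $\|e\|_\infty\to0$ in probability.

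We start with a fractional moment bound of the kind introduced by Aizenman and Molchanov \cite{AM} for self-adjoint operators. Here the persymmetry of Toeplitz matrices takes the place of self-adjointness.

\begin{lemma}\label{frac}
Fix $0<\alpha<1$. Uniformly in $x\in\C^N$, $z\in\C$ and $j,k\in\Z_N$,
\[
\E|G_{jk}(x+e,z)|^\alpha\le C(\log N)^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $J$ reverse the coordinates of $\C^n$. Every Toeplitz matrix $B$ satisfies $B^{\sf T}=JBJ$, and $Ju_j=\omega^{j(n-1)}\bar u_j$. Therefore $|G_{jk}|=|G_{kj}|$. With $\Delta(x)=\det(z-A(x))$, we have $\partial_j\partial_k\log\Delta=-G_{jk}G_{kj}$, so
\[
|G_{jk}|^2=|\partial_j\partial_k\log\Delta| .
\]
The polynomial $Q(g)=\Delta(x+\mu\mathcal Fg)$ is not identically zero, so $Q(g'')\ne0$ almost surely. Split the $j$th and $k$th columns of $\mathcal F^{\sf H}$ into real and imaginary parts. By bilinearity and polarization of the Hessian,
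\[
|G_{jk}(x+e,z)|^2\le C|\mu|^{-2}\sum_b|\partial_b^2\log Q(g'')| .
\]
Here $b$ runs over at most eight deterministic real unit vectors such that $\mathcal Fb$ is supported in $\{\pm j,\pm k\}$.

For such $b$, the matrix $A(\mathcal Fb)$ has rank at most four. Conditionally on the component of $g''$ orthogonal to $b$, $Q(g'')$ is thus a polynomial of degree at most four in the standard Gaussian variable $y=b^{\sf T}g''$. If $y_i$ are its roots, then
\[
|\partial_b^2\log Q|^{\alpha/2}=\Bigl|\sum_i(y-y_i)^{-2}\Bigr|^{\alpha/2}\le\sum_i|y-y_i|^{-\alpha}.
\]
Since $\sup_{y_0\in\C}\E|y-y_0|^{-\alpha}<\infty$, the lemma follows.
\end{proof}

Fix $\lambda=te^{\imath\theta}$ with $0<t<\kappa$, and $0<r<t/4$. In view of Theorem~\ref{th-radius}, it suffices to show that $A(d)$ has w.h.p.\ an eigenvalue within distance $r$ of $\lambda$. Set $\delta=rt^2/20$ and $\eps=\delta^2/12$.

\emph{Step 1: a normal model with eigenvalue $\lambda$.} Consider the nonnegative unit vectors $c$ supported in $[-\ell,\ell]$, for a large fixed $\ell$. The constant one has $\|A(c)\|\le(2\ell+1)^{-1/2}<t$. For $v$ given by Lemma~\ref{kappa}, the one proportional to $(|u_h^{\sf H}v|^2)_{|h|\le\ell}$ has $\|A(c)\|\ge v^{\sf H}A(c)v>t$. By connectedness, some such $c$ has $\|A(c)\|=t$. As $A(c)$ is nonnegative definite, $t$ is one of its eigenvalues.

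Let $j_0$ minimize $\sum_{|h|\le\ell}|\tilde d_{j_0+h}-e^{\imath\theta}c_h|^2$. By Lemma~\ref{profile}, this minimum tends to zero in probability. Define
\[
W=j_0+[-\ell,\ell],\qquad B=e^{\imath\theta}\sum_{|h|\le\ell}c_hu_{j_0+h}u_{j_0+h}^{\sf H},\qquad H=\{j\notin W:|\tilde d_j|>2\eps\}.
\]
These objects depend on $\tilde d$ only. The matrix $B$ is unitarily equivalent to $e^{\imath\theta}A(c)$. It is therefore normal, and it has a unit eigenvector $v$ for $\lambda$. As $v=Bv/\lambda$, this vector is a combination of the $u_j$, $j\in W$, with coefficients bounded by $1/t$.

By Lemma~\ref{norms}, $\|B\|_F\le1$, so at most $4/t^2$ eigenvalues of $B$ have modulus at least $t/2$. Hence there is a deterministic circle $\Gamma$ centered at $\lambda$, with radius in $[r/2,r]$, at distance at least $\delta$ from $\spec B$.

\emph{Step 2: the other peaks are sparse and far away.} W.h.p., $|d_j|>\eps$ on $H$ and $\|d_W\|^2\ge1-o(1)$. Apply Lemma~\ref{local}(i) with $\eta=\eps^2/2$ and $m=\max(2\ell+2,\lceil2/\eps^2\rceil)$. For $j\in H$, the set $W\cup\{j\}$ cannot be local, so $|j-j_0|\ge N^\gamma$. Also, every arc of length $N^\gamma$ contains fewer than $m$ points of $H$. For fixed $0<\alpha<1$, we deduce that, w.h.p.,
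\begin{equation}\label{sparse}
\sum_{j\in H}|j-j_0|^{-\alpha}\le CN^{1-\alpha-\gamma\alpha}.
\end{equation}
The event \eqref{sparse} depends on $\tilde d$ only. We choose $\alpha$ close to one and $p$ large, so that
\begin{equation}\label{choice}
4/p+2(1-\alpha-\gamma\alpha)<0 .
\end{equation}

\emph{Step 3: the resolvent without the other peaks.} Let $A_0=A(d-d_H-d_W)$, $A_1=A(d-d_H)$, and $R_i=(z-A_i)^{-1}$. By Lemma~\ref{norms}, w.h.p.\ $\|A_0\|\le3\eps\le t/4$ and $\|A_1-B\|\le3\eps\le\delta/2$. For $z\in\Gamma$, we get $\|R_1\|\le2/\delta$ and
\begin{equation}\label{model}
|(z-\lambda)v^{\sf H}R_1v-1|\le6r\eps/\delta^2\le1/2 .
\end{equation}
Since $|z|\ge t/2$ on $\Gamma$, Lemma~\ref{decay} applies to $A_0$. Combining it with
\[
R_1=R_0+R_1A(d_W)R_0=R_0+R_0A(d_W)R_1
\]
and with the expansion of $v$ in the $u_j$, $j\in W$, we obtain, w.h.p.,
\begin{equation}\label{far}
|v^{\sf H}R_1u_j|+|u_j^{\sf H}R_1v|\le\frac{CN^{2/p}}{|j-j_0|}\qquad(j\in H,\ z\in\Gamma).
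\end{equation}

\emph{Step 4: the pole survives.} Let $R=(z-A(d))^{-1}$ and $V=A(d_H)$. The identity $R=R_1+R_1VR_1+R_1VRVR_1$ and \eqref{far} give, wherever $R$ exists on $\Gamma$,
\begin{equation}\label{error}
|v^{\sf H}(R-R_1)v|\le C\,\Sigma(z),\qquad\Sigma(z)\triangleq N^{4/p}\sum_{j,k\in H}\frac{1+|G_{jk}(d,z)|}{|j-j_0|\,|k-j_0|}.
\end{equation}
Denote by $\langle\cdot\rangle$ the average over $\Gamma$. On the event \eqref{sparse}, Lemma~\ref{frac}, the subadditivity of $y\mapsto y^\alpha$, and \eqref{choice} yield
\[
\E\bigl[\langle\Sigma^\alpha\rangle\,\big|\,\tilde d\,\bigr]\le C(\log N)^{3/2}N^{4/p+2(1-\alpha-\gamma\alpha)}\to0 .
\]
So $\langle\Sigma^\alpha\rangle\to0$ in probability.

Suppose that $A(d)$ has no eigenvalue on or inside $\Gamma$. Then $\psi(z)=(z-\lambda)v^{\sf H}Rv-1$ is holomorphic there, with $\psi(\lambda)=-1$. By the subharmonicity of $|\psi|^\alpha$, together with \eqref{model} and \eqref{error},
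\[
1\le\langle|\psi|^\alpha\rangle\le2^{-\alpha}+C\langle\Sigma^\alpha\rangle .
\]
The probability of this inequality tends to zero, which proves Theorem~\ref{th-disc}.

\section{Application to linear stability}\label{sec-appli}

Consider $n$ damped units on a line, whose random couplings depend only on the signed distance between units:
\begin{equation}\label{ode}
\dot y(t)=-y(t)+\nu\,\widetilde T_n\,y(t),
\end{equation}
where $\nu\in\C$ is a fixed gain. This is the translation invariant analogue of May's model \cite{May}.

\begin{theorem}
Let Assumption~\ref{ass-iid} hold. If $|\nu|<1/K$, there is $c>0$ such that, w.h.p., every solution of \eqref{ode} satisfies $\|y(t)\|\le e^{-ct}\|y(0)\|$ for all $t\ge0$. If $|\nu|>1/K$, then w.h.p.\ \eqref{ode} has an exponentially growing solution.
\end{theorem}

\begin{proof}
The first claim follows from $\|y(t)\|\le\exp\bigl(t(|\nu|\|\widetilde T_n\|-1)\bigr)\|y(0)\|$. For the second, Theorem~\ref{th-radius} provides an eigenvalue $\lambda_n$ of $\widetilde T_n$ which tends to $K\bar\nu/|\nu|$ in probability. Then $\Re(\nu\lambda_n)-1\to K|\nu|-1>0$.
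\end{proof}

At first order, there is thus no range of gains in which the system is stable but amplifies some initial conditions transiently.

\appendices

\section{Proof of Lemma~\ref{kappa}}\label{app-kappa}

For a unit vector $v$, let $V(\xi)=\sum_lv_le^{-2\pi\imath l\xi}$. Then $u_j^{\sf H}v=N^{-1/2}V(j/N)$. As $|V|^4$ has degree less than $N$,
\[
\sum_j|u_j^{\sf H}v|^4=\frac1N\int_0^1|V|^4 .
\]
Let $\varphi$ be the convolution of $\mathbf 1_{[0,1]}$ with the Fej\'er kernel on $\R$ whose spectrum is $[-L,L]$. Then $\varphi\ge0$, $\sum_{i\in\Z}\varphi(\xi+i)=1$, and $\int\varphi^4\to1$ as $L\to\infty$. For every $y$, the function $V(\xi)\varphi(\xi-y)$ has $L^2(\R)$ norm at most one. It is the Fourier transform of a function supported in an interval of length $n+2L$. By \eqref{K} and scaling,
\[
\int_\R|V(\xi)|^4\varphi(\xi-y)^4\,d\xi\le K^2(n+2L).
\]
Averaging over $y\in[0,1]$ gives $N\kappa_n^2\int\varphi^4\le K^2(n+2L)$. Letting $n\to\infty$ and then $L\to\infty$, we obtain $\limsup\kappa_n\le\kappa$.

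Conversely, let $f$ be a continuous function on $[0,1]$ of unit $L^2$ norm which nearly attains \eqref{K}. Let $v$ be the normalization of $(f(l/n))_{0\le l<n}$. For each fixed $h$, we have $u_h^{\sf H}v\to\hat f(h/2)/\sqrt2$. Parseval's identity on $[0,2]$, applied to $f$ and to $f*f$, gives
\[
\sum_{h\in\Z}\tfrac12|\hat f(h/2)|^2=1,\qquad\sum_{h\in\Z}\tfrac14|\hat f(h/2)|^4=\tfrac12\int_\R|\hat f|^4 .
\]
Truncating both series at a large $\ell$ proves the second assertion, and hence $\liminf\kappa_n\ge\kappa$.

\section{Proof of Lemma~\ref{profile}}\label{app-profile}

Let $\mathcal J$ be the set of multiples of $2\ell+1$ in $[n/4,n/2]$, and let $Y_j=\Re\sum_{|h|\le\ell}\bar c_hd'_{j+h}$. On $\Omega_n$,
\[
\sum_{|h|\le\ell}|d_{j+h}-c_h|^2=\sum_{|h|\le\ell}|d_{j+h}|^2+1-2Y_j+o(1).
\]
By Lemma~\ref{local}(i), where $\eta$ is arbitrarily small, it is enough to show that $\max_{j\in\mathcal J}Y_j\to1$ in probability.

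Suppose first that the $a_k'$ are replaced by independent centered Gaussian variables with the same covariance as vectors of $\R^2$. For $0<j,k<n$, we have $\E d_j'd_k'=0$, and also $\E d_j'\overline{d_k'}=0$ if $j\ne k$. The $Y_j$, $j\in\mathcal J$, are then independent centered Gaussian variables of variance $(1+o(1))/(2\log N)$. Their number is of order $N$, so their maximum tends to one.

To return to the $a'_k$, we use Lindeberg's method with a smoothed maximum, as in \cite{Chatterjee}. Let $b=(\log N)^2$ and $\Lambda=b^{-1}\log\sum_{j\in\mathcal J}e^{bY_j}$, so that $|\Lambda-\max_jY_j|\le1/\log N$. Each $Y_j$ is linear in $(\Re a_k',\Im a_k')$, with coefficients $O(N^{-1/2})$. Let $\chi$ be a fixed smooth compactly supported function. The third derivatives of $\chi(\Lambda)$ in these two variables are $O(b^2N^{-3/2})$, and $\E|a_k'|^3\le2\log N$. Exchanging the $N$ variables one at a time and using Taylor's formula changes $\E\chi(\Lambda)$ by $O(N^{-1/2}(\log N)^5)$. So $\Lambda\to1$ in probability for the $a_k'$ as well.

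\end{document}
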